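\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IC}{\mathrm{IC}}
\newcommand{\GapMAJ}{\mathsf{GapMAJ}}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PhiB}{\Phi_{\rm B}}
\newcommand{\Phiobs}{\Phi_{\rm obs}}

\title{A Short Proof of the Round-Preserving Variance Direct Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A variance direct sum turns a two-party protocol for a sum of $n$ independent terms into protocols for the individual terms. It divides both the information cost and the mean-square error by $n$, up to additive losses. Wang proved such a theorem with no extra messages and with an information loss that is independent of $n$ but proportional to the number of possible answers. We give a short proof of a stronger statement, in which the answer space is arbitrary and does not enter the bound. If the terms have average variance $\sigma^2$, an extra error of $\Delta$ requires a loss of at most $\frac12\log_2(1+\sigma^2/\Delta)+2.1$ bits. This is optimal up to an additive constant.

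The proof reveals Alice's coordinates to Bob one at a time. In the standard embedding of coordinate $k$, the $k$th increment of the resulting Doob martingale equals the $k$th term, plus a number known to Alice, minus a number known to Bob. Alice rounds her number and sends it. Orthogonality of the increments bounds the error, and the error bound in turn controls the information cost.
\end{abstract}

\section{Introduction}
Suppose that Alice and Bob hold $n$ independent input pairs $(X_i,Y_i)$ and want to estimate $\sum_i f(X_i,Y_i)$ on the scale of its standard deviation. For a balanced $f$ with values in $\{\pm1\}$, the decision version is $\GapMAJ_n\circ f^n$: find the sign of the sum whenever its absolute value is at least $0.01\sqrt n$. One expects this to cost about $n$ times as much information as predicting one value of $f$.

The usual way to prove such a statement is to place a single instance in one coordinate and sample the others, which divides the information cost by $n$~\cite{BBCR10,BR11}. Here that is not enough, because a good estimate of the sum may say almost nothing about any one term. The players must also cancel the contribution of the sampled coordinates. For bounded-round lower bounds, they must do so without an additional message.

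\subsection{Prior work and the terminal answer}
Sawettamalya and Yu~\cite{SY26} introduced variance direct sums for this purpose. Their round-preserving reduction removes one coordinate at a time. At each step, Alice appends to her last message a rounded conditional mean of the remaining sum, one for each answer that Bob might later give. For binary answers the information loss is $O(\log n)$, and they conjectured that it can be made constant.

Wang~\cite{Wan26} and, concurrently, Sawettamalya~\cite{Saw26} proved the conjecture. Wang treats square-integrable terms and $m$ possible answers, with loss $O(m\log(2+\sigma^2/\Delta))$. That proof resamples Bob's answer, chooses a mesh for each answer, and bounds the centered messages by a telescoping energy inequality. Sawettamalya treats identically distributed $\pm1$ terms and binary answers, with loss $O(1/\Delta)$. That proof takes the one-step variance inequality from~\cite{SY26} and smooths Bob's answer. It then bounds the entropy of Alice's list of conditional means using one Doob martingale for each answer. Both proofs keep the recursive decomposition and the messages for hypothetical answers.

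The proof below never conditions on the answer. It needs no hypothetical answers, no smoothing and no recursion, and Alice appends a single integer.

\subsection{Main results}
Let $(X_i,Y_i)\sim\mu_i$, for $1\le i\le n$, be independent pairs. Let $g_i=g_i(X_i,Y_i)$ be real and square integrable, and set
\[
S=\sum_{i=1}^n g_i,\qquad \sigma^2=\frac1n\sum_{i=1}^n\Var(g_i).
\]
Consider an $r$-message protocol $\pi$ with transcript $M$ and public randomness $R$. Alice speaks last, and then Bob outputs an answer $A$. As in~\cite{SY26,Wan26}, the information cost, the observer variance and Bob's variance are
\begin{gather*}
\IC(\pi)=I(M:X\mid Y,R)+I(M:Y\mid X,R),\\
\Phiobs(\pi;S)=\E\Var(S\mid M,R,A),\qquad
\PhiB(\pi;S)=\E\Var(S\mid M,R,A,Y).
\end{gather*}
We place no restriction on the number of values of $A$.

\begin{theorem}\label{thm:main}
Let $\Delta>0$. One can construct $r$-message protocols $\eta_1,\ldots,\eta_n$, where $\eta_k$ takes one input pair drawn from $\mu_k$, that satisfy
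\begin{equation}\label{eq:main-info}
\frac1n\sum_{k=1}^n\IC_{\mu_k}(\eta_k)
\le\frac{\IC(\pi)}n+\frac12\log_2\!\left(1+\frac{\sigma^2}{\Delta}\right)+2.1
\end{equation}
and
\begin{equation}\label{eq:main-var}
\frac1n\sum_{k=1}^n\PhiB(\eta_k;g_k)\le\frac{\PhiB(\pi;S)}n+\Delta.
\end{equation}
\end{theorem}

Conditioning reduces expected variance, so $\PhiB\le\Phiobs$. Also, $\frac12\log_2(1+t)+2.1\le2\log_2(2+t)$ for $t\ge1$, because $\frac32\log_23>2.1$. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:wang}
If $0<\Delta\le\sigma^2$, the same protocols satisfy
\[
\frac1n\sum_k\IC_{\mu_k}(\eta_k)\le\frac{\IC(\pi)}n+2\log_2\!\left(2+\frac{\sigma^2}{\Delta}\right),
\qquad
\frac1n\sum_k\PhiB(\eta_k;g_k)\le\frac{\Phiobs(\pi;S)}n+\Delta.
\]
\end{corollary}

This contains Wang's main theorem~\cite[Theorem~1.1]{Wan26}. That theorem assumes that $A$ has at most $m$ values given $(M,R)$, and it has $Cm$, with $C$ an absolute constant, in place of the leading factor $2$. Section~\ref{sec:consequences} derives the Gap-Majority lemma and removes the rank and moment hypotheses from Wang's direct sums for large answer spaces. Section~\ref{sec:optimal} shows that the coefficient $\frac12$ in~\eqref{eq:main-info} cannot be lowered.

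\subsection{Proof overview}
For $0\le k\le n$, define
\begin{equation}\label{eq:views}
V_k=(M,R,X_{\le k},Y_{>k}),\qquad
W_k=\E\Bigl[\,\sum_{i>k}g_i\Bigm|V_k\Bigr].
\end{equation}
In the standard embedding of coordinate $k$, Alice sees $V_k$ and Bob sees $V_{k-1}$. So Alice has an estimate $W_k$ of $g_{k+1}+\cdots+g_n$, and Bob has an estimate $W_{k-1}$ of $g_k+\cdots+g_n$. Alice sends hers, rounded, and Bob subtracts it from his to estimate $g_k$. Before rounding, the errors are the increments of one martingale, and their second moments add up to exactly $\PhiB(\pi;S)$. Alice's number may be large, but it differs from Bob's by roughly $g_k$, so it tells him little.

The embedding is that of~\cite{BBCR10,BR11}, and appending a rounded conditional mean of a partial sum is the idea of~\cite{SY26}. Paying for it by a second-moment entropy bound appears in~\cite{Wan26,Saw26}. The martingales of~\cite{Saw26} fix an answer and Alice's input, reveal Bob's coordinates, and serve to bound that entropy. The new step here is to fix Bob's input and reveal Alice's coordinates. The answer then drops out, and the martingale supplies the estimator and its error as well.

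\section{Preliminaries}\label{sec:prelim}
All random variables take values in standard Borel spaces, and $R$ is independent of the inputs. The players may use private coins. As usual, we describe this by saying that the law of each message, given $(X,Y,R)$ and the earlier messages, depends on the inputs only through the sender's input. In the same way, the law of $A$ given $(X,Y,M,R)$ depends only on $(Y,M,R)$. Hence
\begin{equation}\label{eq:no-answer}
\PhiB(\pi;S)=\E\Var(S\mid M,R,Y)\le\Var(S)=n\sigma^2.
\end{equation}

We use two standard facts and include their proofs. The first is the rectangle property; see, for example,~\cite{Yu22}.

\begin{lemma}\label{lem:rectangle}
For $0\le k\le n$, the variables $X_{>k}$ and $Y_{\le k}$ are independent given $V_k$.
\end{lemma}
\begin{proof}
Put $C_j=(M_{\le j},R,X_{\le k},Y_{>k})$. The two variables are independent given $C_0$, since the input pairs are independent. Suppose they are independent given $C_{j-1}$ and that Alice sends $M_j$. She draws it from a law determined by $(X_{>k},C_{j-1})$, so $(X_{>k},M_j)$ is independent of $Y_{\le k}$ given $C_{j-1}$. Thus $X_{>k}$ is independent of $Y_{\le k}$ given $C_j$. Bob's messages are symmetric, and $C_r=V_k$.
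\end{proof}

The second is the classical bound on the entropy of an integer variable; see~\cite{CT06}.

\begin{lemma}\label{lem:entropy}
If $K$ is integer valued and $c$ is a real function of a random variable $V$, then
\[
H(K\mid V)\le\frac12\log_2\!\Bigl(2\pi e\bigl(\E(K-c)^2+\tfrac1{12}\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Fix a value of $V$. The entropy of $K$ equals the differential entropy of $K$ plus an independent uniform variable on $[0,1)$. This sum has variance at most $s=\E[(K-c)^2\mid V]+\frac1{12}$, so its differential entropy is at most the Gaussian value $\frac12\log_2(2\pi es)$. Now average over $V$, using concavity of the logarithm.
\end{proof}

\section{Proof of the direct-sum theorem}\label{sec:proof}
Subtracting constants changes no variance, so assume that $\E g_i=0$ for all $i$. Let $V_k$ and $W_k$ be as in~\eqref{eq:views}.

\subsection{The martingale identity}

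\begin{lemma}\label{lem:martingale}
The variables $D_k=g_k+W_k-W_{k-1}$ satisfy $\sum_{k=1}^n\E D_k^2=\PhiB(\pi;S)$.
\end{lemma}
\begin{proof}
Consider the Doob martingale $Z_k=\E[S\mid M,R,Y,X_{\le k}]=\E[S\mid V_k,Y_{\le k}]$. The conditioning determines $g_1,\ldots,g_k$. The remaining terms are functions of $X_{>k}$ and $V_k$, so by Lemma~\ref{lem:rectangle} we may drop $Y_{\le k}$ when taking their conditional mean. Therefore
\[
Z_k=g_1+\cdots+g_k+W_k,
\]
and $D_k=Z_k-Z_{k-1}$. Martingale increments are orthogonal, and these add up to $Z_n-Z_0=S-\E[S\mid M,R,Y]$. By~\eqref{eq:no-answer}, this last variable has second moment $\PhiB(\pi;S)$.
\end{proof}

\subsection{The extracted protocols}
Put $h=2\sqrt\Delta$. On input $(X_k,Y_k)\sim\mu_k$, the protocol $\eta_k$ runs as follows.
\begin{enumerate}
\item The players publicly sample $R_k=(R,X_{<k},Y_{>k})$. Alice privately samples $X_{>k}$ given $Y_{>k}$, and Bob privately samples $Y_{<k}$ given $X_{<k}$.
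\item They run $\pi$ on $(X,Y)$. Alice appends to her last message the integer $K_k=\lfloor W_k/h+U\rfloor$, where $U$ is a fresh private uniform variable on $[0,1)$.
\item Bob computes the estimate $\widehat g_k=W_{k-1}-hK_k$.
\end{enumerate}
Once Alice has chosen her last message of $\pi$, she knows $(M,R_k,X_k)$, which is $V_k$. On receiving it, Bob knows $(M,R_k,Y_k)$, which is $V_{k-1}$. So both players can carry out their steps, and $\eta_k$ has $r$ messages. Bob may output $\widehat g_k$ or the answer of $\pi$; the choice affects neither $\IC$ nor $\PhiB$. For every $k$, the tuple $(X,Y,M,R)$ has the same law as in $\pi$.

Let $N_k=hK_k-W_k$ be the rounding error, so that $g_k-\widehat g_k=D_k+N_k$. Condition on $(X,Y,M,R)$, which fixes $D_k$ and $W_k$, and let $p$ be the fractional part of $W_k/h$. Alice rounds up with probability $p$. Hence $N_k$ has conditional mean zero and conditional variance $h^2p(1-p)\le\Delta$. Lemma~\ref{lem:martingale} now gives
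\begin{equation}\label{eq:accuracy}
\frac1n\sum_k\E(g_k-\widehat g_k)^2\le\frac{\PhiB(\pi;S)}n+\Delta.
\end{equation}
The estimate $\widehat g_k$ is a function of $(M,K_k,R_k,Y_k)$, so $\PhiB(\eta_k;g_k)\le\E(g_k-\widehat g_k)^2$. This proves~\eqref{eq:main-var}.

\subsection{From accuracy to information}
The transcript of $\eta_k$ is $(M,K_k)$. Since $K_k$ depends only on $V_k$ and $U$, we have $I(K_k:Y_k\mid V_k)=0$. Also $I(K_k:X_k\mid V_{k-1})\le H(K_k\mid V_{k-1})$. By the chain rule,
\begin{equation}\label{eq:split}
\IC_{\mu_k}(\eta_k)\le I(M:X_k\mid Y_k,R_k)+I(M:Y_k\mid X_k,R_k)+H(K_k\mid V_{k-1}).
\end{equation}

The first two terms are the usual cost of the embedding. As $Y_{<k}$ is independent of $X_k$ given $(Y_k,R_k)$,
\[
I(M:X_k\mid Y_k,R_k)\le I(M,Y_{<k}:X_k\mid Y_k,R_k)=I(M:X_k\mid X_{<k},Y,R).
\]
Symmetrically, $I(M:Y_k\mid X_k,R_k)\le I(M:Y_k\mid Y_{>k},X,R)$. Summed over $k$, these bounds give $I(M:X\mid Y,R)+I(M:Y\mid X,R)=\IC(\pi)$.

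For the third term, note that $c=W_{k-1}/h$ is a function of $V_{k-1}$ and that $K_k-c=-\widehat g_k/h$. By~\eqref{eq:accuracy} and~\eqref{eq:no-answer},
\[
\frac1n\sum_k\E\widehat g_k^{\,2}
\le\frac2n\sum_k\Bigl(\E g_k^2+\E(g_k-\widehat g_k)^2\Bigr)
\le4\sigma^2+2\Delta.
\]
Since $h^2=4\Delta$, Lemma~\ref{lem:entropy} and concavity yield
\[
\frac1n\sum_kH(K_k\mid V_{k-1})
\le\frac12\log_2\!\left(2\pi e\Bigl(\frac{\sigma^2}\Delta+\frac12+\frac1{12}\Bigr)\right)
\le\frac12\log_2\!\left(1+\frac{\sigma^2}\Delta\right)+2.1,
\]
where we used $\frac12\log_2(2\pi e)<2.1$. Averaging~\eqref{eq:split} over $k$ proves~\eqref{eq:main-info} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Consequences}\label{sec:consequences}
In this section all coordinates have the same distribution $\mu$ and the same observable $g$. Let $\eta$ be the protocol that picks $k$ uniformly with public coins and runs $\eta_k$. Its information cost and Bob variance are the averages in~\eqref{eq:main-info} and~\eqref{eq:main-var}.

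\subsection{Gap-Majority}
We recover the constant-loss lemma of~\cite{Wan26,Saw26} with an explicit constant. The deduction from a variance direct sum is that of~\cite{SY26}.

\begin{corollary}\label{cor:gapmaj}
Suppose that $f$ takes values in $\{\pm1\}$, that $\E_\mu f=0$, and that the $r$-message protocol $\pi$ solves $\GapMAJ_n\circ f^n$ under $\mu^n$ with success probability at least $0.99$. Then some $r$-message protocol computes $f$ under $\mu$ with success probability at least $0.501$ and information cost at most $\IC(\pi)/n+6$.
\end{corollary}
\begin{proof}
Under these hypotheses $\Phiobs(\pi;\sum_if(X_i,Y_i))\le0.99n$, by a lemma of Sawettamalya and Yu~\cite[Section~3.2]{SY26} that builds on~\cite{BGW20}. Take $\Delta=0.008$ in Theorem~\ref{thm:main}. Then $\PhiB(\eta;f)\le0.998$, and the loss is $\frac12\log_2126+2.1<6$. Let Bob output the likelier value of $f$ given his view. His conditional error probability $q\le\frac12$ is at most half of his conditional variance $4q(1-q)$, so his overall error is at most $0.499$.
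\end{proof}

\subsection{Arbitrary terminal outputs}
For large answer spaces, Wang obtains a loss proportional to the likelihood rank of Bob's output channel~\cite[Corollary~5.2]{Wan26}. Corollary~\ref{cor:wang} gives that conclusion with no dependence on the rank. For unrestricted outputs, Wang extracts a constant fraction of the explained variance under a fourth-moment hypothesis, losing a product of two logarithms~\cite[Theorem~6.1]{Wan26}. Taking $\Delta=\gamma\sigma^2/2$ in Theorem~\ref{thm:main} removes the hypothesis and one of the logarithms.

\begin{corollary}\label{cor:mmse}
Let $g$ have variance $0<\sigma^2<\infty$, and suppose that $\PhiB(\pi;S)\le(1-\gamma)n\sigma^2$ with $0<\gamma\le1$. Then some $r$-message protocol $\eta$ on one input pair has
\[
\PhiB(\eta;g)\le\Bigl(1-\frac\gamma2\Bigr)\sigma^2,
\qquad
\IC_\mu(\eta)\le\frac{\IC(\pi)}n+\frac12\log_2\!\Bigl(1+\frac2\gamma\Bigr)+2.1.
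\]
\end{corollary}

\section{Optimality of the loss}\label{sec:optimal}
Sawettamalya and Yu~\cite{SY26} observed that some loss is unavoidable when Alice can announce her share of the sum. A Gaussian version of their example shows that, for $\Delta\le\sigma^2$, the loss in Theorem~\ref{thm:main} is within $2.6$ bits of the best possible.

\begin{theorem}\label{thm:optimal}
Fix $0<\Delta\le\sigma^2$. Suppose that Corollary~\ref{cor:wang} holds with an additive information loss $L$ for all $n$ and all instances of average variance $\sigma^2$, even just for protocols with a constant answer. Then $L\ge\frac12\log_2(\sigma^2/\Delta)$.
\end{theorem}
\begin{proof}
Let $X_i$ be centered Gaussian with variance $\sigma^2$, let $Y_i$ be constant, and let $g_i=X_i$. In $\pi$, Alice sends $\lfloor S/\sigma\rfloor$. Then $\Phiobs(\pi;S)\le\sigma^2$, and $\IC(\pi)=O(\log n)$ by Lemma~\ref{lem:entropy}.

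The Gaussian rate-distortion bound~\cite[Chapter~10]{CT06} states that $I(X_k:T)\ge\frac12\log_2(\sigma^2/d)$ whenever $\E\Var(X_k\mid T)\le d$. So every protocol on one coordinate satisfies $\IC(\eta_k)\ge\frac12\log_2(\sigma^2/\PhiB(\eta_k;g_k))$. Averaging over $k$ and using convexity, we obtain
\[
\frac{O(\log n)}n+L\ge\frac12\log_2\frac{\sigma^2}{\Delta+\sigma^2/n}.
\]
Now let $n\to\infty$.
\end{proof}

\section*{AI assistance}
The argument and the text of this manuscript were produced by Claude, an AI model developed by Anthropic.

\end{document}
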